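\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ML}{MLdegree}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{\bf Maximum Likelihood Degrees\\ of Grassmannians of Fixed Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the growth of the maximum likelihood degree of $\Gr(d,n)$ for every fixed $d\ge3$. Our formula is asymptotically exact for $d\ge7$, and correct up to a subexponential factor for $3\le d\le6$. One of its factors is the ML degree of a generic torus orbit, which we compute exactly for all $d$ and $n$.
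\end{abstract}

\section{Introduction}

The Pl\"ucker coordinates $x_I$ of a point in the positive Grassmannian, divided by their sum, are the probabilities of a random $d$-subset $I$ of $[n]$. Fitting this model to counts $u=(u_I)$ with total $u_+$ means maximizing
\[
\ell_u(x)=\sum_I u_I\log x_I-u_+\log\sum_I x_I .
\]
The number of complex critical points of $\ell_u$ on $\Gr(d,n)$, for generic $u$, is the \emph{maximum likelihood degree} (ML degree). A closely related model is the space $X(d,n)$ of $n$ points in linearly general position in $\PP^{d-1}$, modulo $\mathrm{PGL}_d$. Its ML degree counts the solutions of the scattering equations of \cite{CEGM}.

The ML degrees of $\Gr(2,4)$ and $\Gr(2,5)$ appear in \cite{HKS}. Further values, including $1\,937$ for $\Gr(3,6)$, were obtained numerically in \cite{DFRS}. Friedman \cite[Theorem 1.1]{F} proved
\begin{equation}\label{eq:F}
\ML(\Gr(2,n))=(2^{n-1}-n)\,(n-3)!.
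\end{equation}
The two factors are the ML degrees of a torus orbit and of $X(2,n)$. For $d\ge3$ even the second factor is known only in a few cases \cite{ABFKST,CUZ}, and we know of no earlier formula, exact or asymptotic. Our main result extends \eqref{eq:F}, in asymptotic form, to every $d$. Put
\[
m=\binom nd,\quad a=\binom{n-1}{d-1},\quad g=d^2-1,\quad D=\dim X(d,n)=(d-1)(n-d-1),
\]
\[
c_d=\frac{\sqrt d\,(d^2+d)^{g/2}}{(2\pi)^{(d-1)/2}}\prod_{k=1}^{d-1}k!,\qquad
\cN=\frac{c_d\,a^D}{n^{g/2}\,(d-1)!^{\,n}},
\]
and let $\varepsilon_d=1$ for even $d$ and $\varepsilon_d=2$ for odd $d$.

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and let $n\to\infty$. Then
\[
\ML(\Gr(d,n))=\frac{\varepsilon_d\,c_d}{\big(\binom d2-1\big)!}\cdot\frac{2^{n-1}}{n^{(d+1)/2}\,(d-1)!^{\,n}}\binom{n-1}{d-1}^{(d-1)(n-d-1)}E_n,
\]
where $E_n\to1$ if $d\ge7$, and $\log E_n=O(n^{(6-d)/4}\log^4n)$ if $3\le d\le6$. The ratio $\ML(X(d,n))/\cN$ satisfies the same estimates as $E_n$.
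\end{theorem}

The first factor of \eqref{eq:F} has an exact generalization. For even $k$ define the power series
\[
s_k(\alpha_1,\dots,\alpha_k)=\Pf\left(\frac{\alpha_i-\alpha_j}{(\alpha_i+\alpha_j)(1+\alpha_i+\alpha_j)}\right)\prod_{i<j}\frac{\alpha_i+\alpha_j}{\alpha_i-\alpha_j},
\]
and obtain $s_{k-1}$ from $s_k$ by setting $\alpha_k=0$.

\begin{theorem}\label{thm:orbit}
For $2\le d\le n-2$, a generic torus orbit in $\Gr(d,n)$ has ML degree
\[
\phi(d,n)=\sum_{i=0}^{d-1}(-1)^i\binom ni\,[t^{n-1}]\,s_{d-i}(-t,\dots,-t),
\]
and $\ML(\Gr(d,n))\ge\phi(d,n)\ML(X(d,n))$. For fixed $d\ge2$ we have $\phi(d,n)\sim\varepsilon_d2^{n-1}n^{\binom d2-1}/\big(\binom d2-1\big)!$.
\end{theorem}

The factorization \eqref{eq:F} fails for $\Gr(3,6)$ \cite{F}, but it returns in the limit:
\[
\begin{array}{lccc}
\toprule
&d=2&3\le d\le6&d\ge7\\
\midrule
\ML(X)&(n-3)!&e^{o(n)}\cN&(1+o(1))\,\cN\\
\ML(\Gr)/\ML(X)&2^{n-1}-n&e^{o(n)}\phi&(1+o(1))\,\phi\\
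\bottomrule
\end{array}
\]
We do not obtain an exact formula for $d\ge3$. The next result rules out a formula of the same kind as \eqref{eq:F}.

\begin{corollary}\label{cor}
For $d\ge3$, the sequence $n\mapsto\ML(\Gr(d,n))$ satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{corollary}

Section~\ref{sec:fib} proves Theorem~\ref{thm:orbit} and the upper bound in Theorem~\ref{thm:main}. The lower bound comes from configurations on which many Pl\"ucker coordinates vanish. Section~\ref{sec:random} finds these near random configurations, and Section~\ref{sec:vert} turns them into critical points. Throughout, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\section{The Torus Fibration}\label{sec:fib}

Let $U\subset\Gr(d,n)$ be the set where all $x_I$ and their sum are nonzero, and let $X=X(d,n)$. Both are smooth very affine varieties. On such a variety, a generic linear combination of logarithms of units has $(-1)^{\dim}\chi$ critical points, all nondegenerate \cite{Huh}. They avoid any given proper closed subset, because the pairs (critical point, coefficients) form a vector bundle over the variety. Nondegenerate critical points survive perturbation, so for any special combination their number is a lower bound for the ML degree.

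As in \cite{F}, we fiber $U$ over $X$ by orbits of $T=(\CC^*)^n/\CC^*$. We need a section of bounded degree. Let $R_s$ be the space of $\mathrm{SL}_d$-invariant polynomials in $v_1,\dots,v_n\in\CC^d$ of degree $sd$ in each $v_i$. For large $n$ put $I_0=\{1,2,4,\dots,2^{d-1}\}$ and $y_0=\prod_{j\in\mathbb Z/n}x_{I_0+j}\in R_1$. An integer vector with entries in $[0,s]$ and sum $ds$ is the multidegree of a Pl\"ucker monomial. Choose monomials $w_j$ and $w'_k$ of multidegrees $d\mathbf1-e_j+e_1$ and $d\mathbf 1-\mathbf1_{[d]}+e_k-e_1$, and set
\[
M_{kj}=\det(v_1,\dots,v_{k-1},v_j,v_{k+1},\dots,v_d)\,w_jw'_k/y_0^2\ \in\ R_2/y_0^2 .
\]
The row span of $M$ is a section over $X$. (For Theorem~\ref{thm:orbit} any section will do.) Scaling the columns of $M$ by $\lambda=(\lambda_1,\dots,\lambda_{n-1},1)$ identifies $U$ with $\{f\ne0\}\subset X\times T$, where $f$ is the sum of the maximal minors. Up to a scalar, the log-likelihood becomes
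\begin{equation}\label{eq:split}
\sum_Iu'_I\log x_I+\Big(\sum_{i<n}\gamma_i\log\lambda_i-\log f\Big),\qquad\text{where }\sum_{I\ni i}u'_I=0\text{ for all }i.
\end{equation}

Let $A$ be the skew-symmetric matrix with ones above the diagonal. For a $d\times n$ matrix $M$ put $\Omega=MAM^T$ and $\varsigma=M\mathbf1$. By Okada's minor summation formula \cite{Ok}, the sum of the maximal minors is $P(\Omega,\varsigma)$, where $P$ is the Pfaffian of $\Omega$ for even $d$, and of $\Omega$ bordered by $\varsigma$ for odd $d$. So $f$ vanishes at a subspace $V$ exactly when $A$ is degenerate on $\tilde V$, where $\tilde V=V$ for even $d$ and $\tilde V=V\oplus\CC e_{n+1}$ for odd $d$.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Let $x$ be generic, and let $\Sigma$ be a smooth projective toric variety whose fan refines the normal fan of the hypersimplex. The orbit map $T\to Tx$ extends to $\Sigma$. It sends each torus orbit of $\Sigma$ into a smaller Grassmannian $\Gamma=\{\CC^R\subseteq\tilde V\subseteq\CC^{R\sqcup S}\}$.

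We claim that the section $A|_{\tilde V}$ of $\bigwedge^2\tilde V^*$ over $\Gamma$ is transversal to the rank strata. Suppose that a skew matrix $B$ in the second exterior power of the radical of $\tilde V$ annihilates all first-order variations. The variations $e_s^*\otimes w$, with $s\in S$ and $w\in\CC^{R\sqcup S}$, show that row $s$ of $B$ lies in the kernel of the principal submatrix $A_{R\sqcup S}$. This kernel is zero or spanned by $(1,-1,\dots,1)$. As $B_{ss}=0$, the row vanishes. The remaining rows then lie in $\ker A_R$ and vanish for the same reason. This proves the claim. On each orbit of $\Sigma$, the map to $\Gamma$ is a submersion when $x$ varies. By generic smoothness, our section is therefore transversal to the rank strata on every orbit of $\Sigma$.

For even $k$, Promtapan and Rim\'anyi \cite[Sections 3 and 5]{PR} show that $s_k\prod_{i<j}(1+\alpha_i+\alpha_j)$ is a polynomial and that $s_k$ is the Segre--Schwartz--MacPherson class of the nondegenerate skew forms. This means that on a smooth projective variety $Y$, a section of $\bigwedge^2\tilde V^*$ transversal to the rank strata is nondegenerate on a set of Euler characteristic $\int_Yc(TY)s_k(\alpha)$, where $\alpha$ are the Chern roots of $\tilde V^*$. Apply this to all orbit closures in $\Sigma$ and use inclusion-exclusion. Since the logarithmic tangent bundle of $\Sigma$ is trivial, we get $\chi(Tx\cap U)=\int_{\overline{Tx}}s_d(\alpha)$.

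Klyachko's formula \cite{Kl} states that, for symmetric $F$ of degree $n-1$,
\[
\int_{\overline{Tx}}F(\alpha)=\sum_{i=0}^{d-1}(-1)^i\binom niF(1^{d-i},0^i).
\]
(It is usually stated for Schur polynomials whose first part is at most $n-d$. For the others both sides vanish, the right side being an $n$th difference of a polynomial of degree $n-1$.) Letting $\alpha_k\to-\alpha_{k-1}$ turns $s_k$ into $s_{k-2}$ for even $k$. So setting $i$ variables of $s_d$ to zero gives $s_{d-i}$, and the formula for $\phi$ follows.

For the asymptotics put $\alpha_i=-\frac12+\tau y_i$ for $i\le d$ and let $\tau\to0$. Schur's identity $\Pf\big(\frac{y_i-y_j}{y_i+y_j}\big)=\prod_{i<j}\frac{y_i-y_j}{y_i+y_j}$ shows that $s_d\prod_{i<j\le d}(1+\alpha_i+\alpha_j)\to\varepsilon_d$. Thus $s_d(-t,\dots,-t)\sim\varepsilon_d(1-2t)^{-\binom d2}$ near $t=\frac12$, and its only other possible pole is $t=1$. This gives the asymptotics of the term $i=0$. The other terms have lower order.

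Finally, multiply the bracket in \eqref{eq:split} by $\tau$ and divide the critical equations in $\lambda$ by $\tau$. At $\tau=0$ the system has $\phi$ simple solutions over each critical point on $X$. They persist for small $\tau\ne0$, which proves the inequality.
\end{proof}

\begin{example}
We have $s_1=1/(1+\alpha_1)$ and $s_2=1/(1+\alpha_1+\alpha_2)$, so $\phi(2,n)=2^{n-1}-n$. Next,
\[
\phi(3,n)=2^{n-1}(n^2-12n+42)-\tfrac12(3n^2+17n+42).
\]
For $n=5,6,7$ this gives $11$, $66$, $294$, while the hypersimplex has volume $11$, $66$, $302$.
\end{example}

The inequality in Theorem~\ref{thm:orbit} reduces our lower bounds to $X$. We now prove the upper bound.

\begin{proposition}\label{prop:upper}
We have $\ML(\Gr(d,n))\le(1+o(1))\,\phi\,\cN$ for $d\ge6$. The factor $1+o(1)$ can be replaced by $O(n)$ for $d=4,5$, and by $e^{O(\sqrt n)}$ for $d=3$.
\end{proposition}

\begin{proof}
The quotient $Q=\operatorname{Proj}\bigoplus_sR_s$ compactifies $X$. Let $L$ be its ample $\mathbb Q$-divisor class $\mathcal O(1)$. Multiply the polarization operator $v_k\cdot\partial/\partial v_j$ by a monomial of multidegree $d\mathbf1-e_k+e_j$ and divide by $y_0$. This gives a vector field on $X$ that maps $R_s/y_0^s$ to $R_{s+2}/y_0^{s+2}$. The $D$ fields with $2\le k\le d$ and $j\ge d+2$ form a frame.

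The $d$-subsets fall into $m'=m/n+O(n^{d/2-1})$ orbits under cyclic shifts. For each orbit $o$, let $y_o\in R_1$ be the product of the $n$ shifts of one of its coordinates. We introduce new unknowns
\[
b=\partial_\varsigma\log P,\qquad B=\partial_\Omega\log P,\qquad\eta_o=y_0/y_o .
\]
Compactify the affine spaces with coordinates $(\lambda,b)$, $B$ and $\eta$ to projective spaces, with hyperplane classes $h_1,h_2,h_3$. Put $H=CL+2h_1+h_2$. The critical points of \eqref{eq:split} are isolated solutions of the following equations:
\begin{enumerate}
\item $\binom d2+d$ equations defining $B$ and $b$, of class at most $CH$;
\item $n-1$ derivatives $\lambda_i\partial/\partial\lambda_i$, of class $H$;
\item $m'$ equations defining $\eta$, of class $L+h_3$;
\item $D$ derivatives along the frame, of class $H+h_3$.
\end{enumerate}
In the last group we write $1/x_I=\eta_o\,(y_o/x_I)/y_0$ for $I\in o$. Over $U$, the first two groups define a variety of pure dimension $D$ and of degree $\phi$ over $X$. Let $Y$ be its closure. B\'ezout's inequality for semiample classes \cite[Section 12.2]{Ful} bounds the ML degree by
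\[
(L+h_3)^{m'}(H+h_3)^D\cdot[Y\times\PP^{m'}]=\sum_{j=0}^D\binom{m'}{D-j}\binom Dj\,L^{D-j}H^j\cdot Y .
\]
For $j=0$ we have $L^D\cdot Y=\phi L^D$. For $j\ge1$, a second application of B\'ezout's inequality gives
\[
L^{D-j}H^j\cdot Y\le C\,L^{D-j}H^{\,j+n-1+d+\binom d2}\le2^nn^{\binom d2}\frac{(Cn)^j}{j!}L^D\le n\phi\frac{(Cn)^j}{j!}L^D .
\]
Also $\binom{m'}{D-j}\binom Dj\le\frac{m'^D}{D!}\frac{(D^2/m')^j}{j!}$. So the ML degree is at most
\[
\phi\,\frac{m'^DL^D}{D!}\Big(1+n\sum_{j\ge1}\frac{(Cn^{4-d})^j}{j!^2}\Big).
\]
Since $m'^D\sim(m/n)^D$, Lemma~\ref{lem:git} completes the proof.
\end{proof}

We give traceless matrices the norm $|\xi|^2=\tr\xi\xi^*$. In this metric $\mathrm{PU}(d)$ has volume $|\mathrm{PU}(d)|=(2\pi)^{(d^2+d-2)/2}/(\sqrt d\prod_{k<d}k!)$, so that $c_d=(2\pi d(d+1))^{g/2}/|\mathrm{PU}(d)|$. For a uniformly random unit vector $v$ we have $\EE|\langle\xi v,v\rangle|^2=|\xi|^2/(d(d+1))$.

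\begin{lemma}\label{lem:git}
The degree of $Q$ satisfies $L^D\sim D!\,(n/m)^D\cN$.
\end{lemma}

\begin{proof}
Let $t=sd$ and let $\chi_t$ be the character of $\mathrm{Sym}^t\CC^d$. Then $\dim R_s$ is the mean of $\chi_t^n$ over $\mathrm{PU}(d)$. Write group elements as $\exp(i\xi/t)$, with $\xi$ traceless Hermitian of least norm. As $t\to\infty$, the function $(d-1)!\,t^{1-d}\chi_t$ tends to $\varphi(\xi)=\EE e^{i\langle\xi v,v\rangle}$. It is bounded by $C\min(1,|\xi|^{-1})$, because $\chi_t$ is a divided difference of complete symmetric polynomials in $d-1$ variables. For $n>g$, dominated convergence gives
\[
\frac{L^D}{D!\,d^D}=\lim_{t\to\infty}\frac{\dim R_s}{t^D}=\frac1{(d-1)!^{\,n}\,|\mathrm{PU}(d)|}\int\varphi(\xi)^n\,d\xi .
\]
By Laplace's method the integral is asymptotic to $(2\pi d(d+1)/n)^{g/2}$. Now use $d/a=n/m$.
\end{proof}

\section{Random Configurations}\label{sec:random}

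We count solutions by integrating a Jacobian and then applying Newton's method, in the spirit of Shub and Smale \cite{SS}. Let $\mathcal P=(\PP^{d-1})^n$, of dimension $N=(d-1)n=D+g$. We represent $p\in\mathcal P$ by unit vectors $v_1,\dots,v_n$, so that $T_p=\bigoplus v_i^\perp$ is a Hermitian space. Volumes in complex dimension $k$ are divided by $\pi^k$. Thus $\vol\mathcal P=(d-1)!^{-n}$.

Let $\nabla x_I$ be the differential of $x_I=\det(v_i)_{i\in I}$ on $T_p$. For a family $S$ of $d$-sets, $J_S$ is the matrix with rows $\nabla x_I$, $J_S^+$ is its pseudoinverse, and $x_S=(x_I)_{I\in S}$. We fix the scale
\[
\epsilon^2=n^{5/2-d}\ \text{ if }d\ge7,\qquad\epsilon^2=n^{2-d}/r_*\ \text{ with }r_*=\lceil n^{(6-d)/4}\log^2n\rceil\ \text{ if }3\le d\le6 .
\]
Call $I$ \emph{active} if $|x_I|<\epsilon$. Let $\Theta_I$ be the Hermitian form $\epsilon^{-2}|\nabla x_I(\cdot)|^2$ if $I$ is active, and zero otherwise. Put $G=a^{-1}\sum_I\Theta_I$.

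From now on $p$ is uniformly random. For $i\in I$ let $\sigma=\sigma_{I,i}=|\bigwedge_{j\in I\setminus i}v_j|$. Then $\sigma^2$ is a product of independent variables with laws $\mathrm{Beta}(d-k,k)$, $1\le k\le d-2$, so $\Pr(\sigma<t)=O(t^4)$. Given all vectors except $v_i$, the ratio $|x_I|^2/\sigma^2$ has law $\mathrm{Beta}(1,d-1)$, and the $i$th block of $\nabla x_I$ has squared norm $\sigma^2-|x_I|^2$. Under this conditioning, with $\tr_i$ the trace of the $i$th diagonal block,
\begin{equation}\label{eq:basic}
\Pr(|x_I|<t)\le C\min(1,t^2/\sigma^2),\qquad\EE\tr_i\Theta_I=d-1+O(\min(1,\epsilon^2/\sigma^2)).
\end{equation}

Write $\|A\|_*^2=\|A\|_F^2+(\tr A)^2$. Let $\mu(p)=\sqrt{d(d+1)/n}\,\sum_i(v_iv_i^*-\Id/d)$ be the normalized moment map. Let $\omega_g$ be $(2\pi)^{-g/2}$ times the Euclidean volume of the unit ball in $\mathbb R^g$.

\begin{proposition}\label{prop:G}
If $3\le d\le6$, then $\EE\|G-\Id\|_*^2=O(r_*)$. If $d\ge7$, let $W\subset T_p$ be the normal space to the $\mathrm{PGL}_d$-orbit. Then the eigenvalues of $G|_W$ lie in $[\frac12,2]$ with probability tending to one, and for any events $\mathcal E$ of probability tending to one,
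\[
\liminf_{n\to\infty}\EE\big[1_{\mathcal E}\,1_{|\mu|\le1}\det G|_W\big]\ge\omega_g .
\]
\end{proposition}

\begin{proof}
We use Hoeffding's variance computation \cite{Hoe}. Write $G-\Id=a^{-1}\sum\Theta'_I$ with $\Theta'_I=\Theta_I-\Id_I$, and expand $\EE\|G-\Id\|_*^2$ over pairs $I,I'$. There are $O(n^{2-j}a^2)$ pairs with $|I\cap I'|=j$. Only the traces and the blocks indexed by $I\cap I'$ enter, and these may be replaced by their conditional means given the common vectors. By \eqref{eq:basic}, a pair contributes $O(\epsilon^{-2})$ if $j=d$, and at most $C\,\EE\min(\epsilon^{-4},\sigma^{-4})=O(\log n)$ if $j<d$. If $j\le1$, the conditional means are constant scalars by unitary invariance, and the pair contributes $O(\epsilon^2)$. The total is $O(n^{2-d}\epsilon^{-2}+\log n+n^2\epsilon^2)$, which proves the first claim.

Now let $d\ge7$. Let $H_\epsilon(v_1,v_2)$ be the conditional mean, given $v_1$ and $v_2$, of the restriction of $\Theta_{[d]}$ to $v_1^\perp\oplus v_2^\perp$. Put $\beta=v_1\wedge v_2$, and split its variation into parts parallel and orthogonal to $\beta$. Invariance under $\mathrm U(2)\times\mathrm U(d-2)$ gives
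\[
H_\epsilon=\big(k_1|\dot\beta^\parallel|^2+k_2|\dot\beta^\perp|^2\big)/|\beta|^2,
\]
where $k_1,k_2$ are functions of $\epsilon/|\beta|$. Conditioning on all vectors but $v_d$ shows that they are bounded, that $k_1\to0$, and that $k_2$ converges as $\epsilon\to0$. The limit is $1$, by \eqref{eq:basic} and $\EE|\beta|^{-2}=\frac{d-1}{d-2}$. Since $\EE|\beta|^{-4}<\infty$, the form $H_\epsilon-\Id$ tends in $L^2$ to the Levi form of $\psi=\log(1-|\langle v_1,v_2\rangle|^2)$.

Repeat the variance computation after subtracting $\sum_{\{i,j\}\subset I}(H_\epsilon(v_i,v_j)-\Id_{ij})$ from $\Theta'_I$. By \eqref{eq:basic}, pairs with two common elements now also contribute $O(\epsilon^2)$. Hence
\begin{equation}\label{eq:pairs}
\EE\Big\|G-\Id-\frac{d-1}{n-1}\sum_{i<j}\big(H_\epsilon(v_i,v_j)-\Id_{ij}\big)\Big\|_*^2=O\Big(n^{2-d}\epsilon^{-2}+\frac{\log n}n+n^2\epsilon^2\Big)=o(1).
\end{equation}

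Let $\Delta$ be the trace of the Levi form on $\PP^{d-1}$. Choose real orthonormal nonconstant eigenfunctions with $\Delta f_\alpha=-\lambda_\alpha f_\alpha$. At level $k\ge1$ we have $\lambda_\alpha=k(k+d-1)$, and the zonal function is the Jacobi polynomial $P_k^{(d-2,0)}(2y-1)$ in $y=|\langle v_1,v_2\rangle|^2$. In either variable, $\Delta\psi=\frac{d-2}{1-y}-(d-1)$. Integrating against the zonal functions with Rodrigues' formula gives
\[
(d-1)\psi=\mathrm{const}-\sum_\alpha\frac{t_\alpha}{\lambda_\alpha}f_\alpha(v_1)f_\alpha(v_2),\qquad t_\alpha=(d-1)^2\binom{k+d-2}k^{-2}.
\]
So $t_\alpha=1$ at level one and $t_\alpha\le4/d^2$ at higher levels. Moreover $\sum t_\alpha^2<\infty$, since $\Delta\psi\in L^2$.

Truncate this series at level $k_0$. Let $G'$ be the approximation to $G$ in \eqref{eq:pairs}, with $H_\epsilon-\Id$ replaced by the Levi form of the truncation and $n-1$ replaced by $n$. The truncated Levi forms converge in $L^2$, so the same variance computation shows that $\limsup_n\EE\|G-G'\|_*^2\to0$ as $k_0\to\infty$. Put
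\[
\zeta_\alpha=n^{-1/2}\sum_if_\alpha(v_i),\qquad l_\alpha=(n\lambda_\alpha)^{-1/2}\sum_i\partial f_\alpha(v_i).
\]
The $\zeta_\alpha$ tend to independent standard Gaussians, and the linear forms $l_\alpha$ are asymptotically orthonormal. At level one, the $\zeta_\alpha$ are the coordinates of $\mu$, and $W$ is the common kernel of the $l_\alpha$. We have $G'=\Id+B-\sum t_\alpha|l_\alpha|^2$, where $B$ is block diagonal with blocks
\[
\sum_\alpha\frac{t_\alpha}{\lambda_\alpha}\Big(-\frac{\zeta_\alpha}{\sqrt n}\,\partial\bar\partial f_\alpha+\frac{|\partial f_\alpha|^2+f_\alpha\,\partial\bar\partial f_\alpha}n\Big)(v_i).
\]
Integration by parts gives $\EE\langle\partial\bar\partial f_\alpha,\partial\bar\partial f_\beta\rangle=\lambda_\alpha^2\delta_{\alpha\beta}$. By the law of large numbers, the quantities $\|B\|$, $\tr B-\sum t_\alpha\zeta_\alpha^2$ and $\tr B^2-\sum t_\alpha^2\zeta_\alpha^2$ tend to zero in probability. This proves the claim on eigenvalues, and it shows that
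\[
\det G'|_W=(1+o(1))\,e^{|\mu|^2/2}\prod_{2\le\mathrm{level}(\alpha)\le k_0}(1-t_\alpha)\,e^{(t_\alpha-t_\alpha^2/2)\zeta_\alpha^2}.
\]
For Gaussian $\zeta_\alpha$, each factor of the product has mean $1$ and second moment $1+O(t_\alpha^2)$. So the infinite product converges in $L^2$ to a variable $\Xi$ of mean $1$, independent of $\mu$. When $\|G-G'\|_*$ is small, the logarithms of $\det G|_W$ and $\det G'|_W$ differ by $O((1+\|G'-\Id\|_F)\|G-G'\|_*)$. Hence $(\mu,\det G|_W)$ converges in law to $(\mu,e^{|\mu|^2/2}\Xi)$ with $\mu$ standard Gaussian, and Fatou's lemma finishes the proof.
\end{proof}

Next we select equations by volume sampling, as in \cite{AB}. Suppose that on some event we are given a subspace $W\subset T_p$, of dimension $k$, on which $G$ has eigenvalues in $[\frac12,2]$. On that event, choose an ordered family $S=(I_1,\dots,I_k)$ of active sets with probability proportional to $|\det J_S|_W|^2$. By Cauchy--Binet, the sum over unordered families is
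\begin{equation}\label{eq:CB}
\sum_S\epsilon^{-2k}\,|\det J_S|_W|^2=a^k\det G|_W .
\end{equation}
Let $S_r=(I_{r+1},\dots,I_k)$. Let $\theta_r\in(0,\pi/2]$ be the angle between the rows $I_{r+1}$ and $I_{r+2}$ modulo the span of the rows in $S_{r+2}$. Fix a small constant $c_0>0$, and call a family of $s$ sets \emph{dense} if $2\le s\le c_0n$ and it covers at most $d(s+1)/2$ indices.

\begin{lemma}\label{lem:sample}
The sample has the following properties. In (a) and (b), rows are restricted to $W$.
\begin{enumerate}
\item[(a)] $\EE\|J_{S_r}^+\|_F^2\le Cn^2/(r+1)$ and $\EE\|J_{S_r}^+x_{S_r}\|^2\le C\epsilon^2n^2/(r+1)$.
\item[(b)] For each $p$, we have $\EE[\cot^2\theta_r\mid p]\le C/(r+1)$.
\item[(c)] The probability that some index lies in more than $\log n$ members of $S$ is $o(1)$. The expected number of $I\in S$ with some $\sigma_{I,i}<t$ is $O(nt^2)$. The expected number of dense subfamilies of $S$ is $O(1)$, and it is $o(1)$ if $d\ge7$.
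\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ consist of all active rows, restricted to $W$. Then $\Pi=(a\epsilon^2)^{-1}J(G|_W)^{-1}J^*$ is an orthogonal projection of rank $k$. For a family $F$ we have $\Pr(F\subseteq S\mid p)=\det\Pi_F$, and $a\epsilon^2\Pi_F$ is within a factor $2$ of $J_FJ_F^*$.

(a) For positive semidefinite $A$, differentiating the sum of the principal $j$-minors of $\Pi+tA$ at $t=0$ gives $\sum_{|F|=j}\det\Pi_F\,\tr(\Pi_F^{-1}A_F)\le\binom k{j-1}\tr A$, where singular $\Pi_F$ are omitted. Take $j=k-r$, divide by $\binom kj$, and let $A=\Id$ or $A=xx^*$. The expected number of active sets is $O(m\epsilon^2)$ by \eqref{eq:basic}, and (a) follows.

(b) Fix $S_{r+2}$. Let $b_I$ and $\bar G$ be the restrictions of $\nabla x_I$ and $G$ to its kernel in $W$, which has dimension $r+2$. Up to a bounded factor, the probability that $(I_{r+1},I_{r+2})=(I,I')$ is proportional to $|b_I\wedge b_{I'}|^2$. Since $\cot^2\theta_r=|\langle b_I,b_{I'}\rangle|^2/|b_I\wedge b_{I'}|^2$, its mean is at most $C\tr\bar G^2/((\tr\bar G)^2-\tr\bar G^2)\le C/(r+1)$.

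(c) The Levi form of $\log(|x_I|^2+\epsilon^2\prod_{i\in I}|v_i|^2)$ dominates $\Theta_I/4$, and it represents the sum of the hyperplane classes indexed by $I$. Integrate the wedge product of these forms over $I\in F$ against the complementary power of the K\"ahler form. With $s=|F|$ this gives
\[
\EE\big[\epsilon^{-2s}1_{F\text{ active}}\det J_FJ_F^*\big]\le(4d(d-1))^s,\qquad\text{so}\qquad\Pr(F\subseteq S)\le(C/a)^s .
\]
Thus some index lies in $s$ members with probability at most $nC^s/s!$. The second claim follows from $\Pi_{II}\le C/(a\epsilon^2)$ and \eqref{eq:basic}. With $v=\lfloor d(s+1)/2\rfloor$, the expected number of dense subfamilies of size $s$ is at most $\binom nv\binom{v^d}s(C/a)^s\le C^s(s/n)^{(d-1)s-v}$. The exponent is at least $\max(0,(s-3)/2)$, and at least $s/2$ if $d\ge7$. Now sum over $s\le c_0n$.
\end{proof}

We will use (c) through the following observation. Suppose that all $x_I$ with $I\in S$ vanish at a point $q$, that the corresponding $\sigma_{I,i}(q)$ are nonzero, and that $S$ has no dense subfamily. Then, for every $d$-set $K\notin S$,
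\begin{equation}\label{eq:large}
\begin{gathered}
\text{if $\textstyle\sum_{I\in S}\gamma_I\nabla x_I(q)$ is supported on the blocks in $K$ and $\gamma\ne0$,}\\
\text{then $\gamma$ has more than $c_0n$ nonzero entries.}
\end{gathered}
\end{equation}
Indeed, the support of $\gamma$ cannot cover an index outside $K$ exactly once. So it has $s\ge2$ members and covers at most $d(s+1)/2$ indices.

The last lemma of this section passes from approximate solutions to exact ones.

\begin{lemma}\label{lem:newton}
Let $S$ have $N-k$ members, with $k\ge1$, and let each index lie in at most $\log n$ of them. Let $\Lambda\ge1$ and $\rho=\delta\log n$ satisfy $\Lambda\rho\log n=o(1)$. Let $\mathcal G\subset\mathcal P$ be a measurable set on which $S$ is active, $J_S$ is surjective, $\|J_S^+\|\le\Lambda$ and $\|J_S^+x_S\|\le\delta$.

For $p\in\mathcal G$, there are zeros $q$ of $x_S$ within distance $\rho$ of $p$. They lie on one connected $k$-dimensional manifold of zeros, of diameter $O(\rho)$, along which $J_S(q)=J_S(p)(\Id+o(1))$ up to scaling the rows. If $\mathcal Z$ is the set of all zeros within distance $\rho$ of $\mathcal G$, then
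\[
\int_{\mathcal G}\epsilon^{-2|S|}\det(J_SJ_S^*)\le e^{o(k)+O(n\rho^2)}\vol\mathcal Z .
\]
\end{lemma}

\begin{proof}
Use the chart $w\mapsto([v_i+w_i])_i$ on $T_p$, and put $y(w)=(\det(v_i+w_i)_{i\in I})_{I\in S}$ and $J=dy(0)$. For $\|w\|=O(\rho)$ the metric is Euclidean up to $1+O(\rho^2)$, and $\|dy(w)-J\|\le C\rho\log n$. So $dy(w)=J(\Id+o(1))$. For $w_0\in\ker J$ with $\|w_0\|\le2\rho$, the map $w\mapsto w-J^+y(w)$ on $w_0+(\ker J)^\perp$ has Lipschitz constant $o(1)$ in this region, and it moves $w_0$ by $o(\rho)$. Hence the zeros form a graph of height $o(\rho)$ over this ball in $\ker J$. This proves the first assertions, and it shows that
\begin{equation}\label{eq:low}
\vol(\mathcal Z\cap B(p,\rho))\ge e^{-o(k)}\rho^{2k}/k!.
\end{equation}

Now center the chart at $q\in\mathcal Z$, where $\|J^+\|\le2\Lambda$. Let $\pi$ be the orthogonal projection onto $\ker J$. The map $\Psi=(y,\pi)$ is injective on $B(q,\rho)$, because $J^+y+\pi$ has differential $\Id+o(1)$. The kernel of $dy$ makes angles $o(1)$ with $\ker J$, so $\det(dy\,dy^*)\le e^{o(k)}|\det d\Psi|^2$. Up to factors $1+O(\rho^2)$, row $I$ of $J_S$ at $w$ is
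\[
dy_I-y_I\sum_{i\in I}\frac{\langle dw_i,w_i\rangle}{1+|w_i|^2}.
\]
The correction matrix has trace norm $O(\epsilon\rho\sqrt{n\log n})=o(1/\Lambda)$, since $\epsilon\sqrt n\le1$. Therefore $\det(J_SJ_S^*)\le e^{o(k)+O(n\rho^2)}|\det d\Psi|^2$. On $\mathcal G$ we have $|y_I|\le\epsilon(1+C\rho^2)$. Changing variables by $\Psi$ bounds the integral over $\mathcal G\cap B(q,\rho)$ by $e^{o(k)+O(n\rho^2)}\rho^{2k}/k!$. Integrate this bound over $q\in\mathcal Z$, and apply Fubini's theorem and \eqref{eq:low}.
\end{proof}

\section{Vertices and Critical Points}\label{sec:vert}

We first assume $d\ge7$. For a $\mathrm{PGL}_d$-orbit $O\subset\mathcal P$, let $F(O)$ be the family of sets $I$ with $x_I=0$ on $O$. A \emph{vertex} is a pair $(S,O)$ such that $|F(O)|\le n^{19/4}$ and $S\subseteq F(O)$ consists of $D$ sets with independent differentials.

The bound on $|F(O)|$ forces the configuration to contain a projective frame and to have fewer than $n/d$ points on any hyperplane. So $O$ is stable with trivial stabilizer, and it is a smooth point of $Q$. The differentials make $F(O)$ a matroid of rank $D$ with basis $S$. We write $C_K$ for the fundamental circuit of $K\in F(O)\setminus S$. By the Kempf--Ness theorem, $O$ has a point with $\mu=0$, unique up to $\mathrm{PU}(d)$. We measure the angles $\theta_r$ of an ordered basis at that point.

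\begin{proposition}\label{prop:vert}
There are $(1+o(1))\cN$ vertices. Choose a vertex and an ordering of $S$ uniformly at random. With probability tending to one, $|C_K|>c_0n$ for all $K\in F(O)\setminus S$. For all fixed $r$ and $A$,
\begin{equation}\label{eq:angle}
\limsup_{n\to\infty}\EE\min(\cot^2\theta_r,A)\le C/(r+1).
\end{equation}
\end{proposition}

\begin{proof}
For the upper bound, obtain $y^{(1)},\dots,y^{(D)}\in R_1$ from $y_0$ by independent random permutations of $[n]$. Fix an ordered vertex. The probability that $x_{I_j}$ divides $y^{(j)}$ is $n/m$. Two shifts of $I_0$ share at most one element. So, given this event, another factor of $y^{(j)}$ vanishes on $O$ with probability $O(n^{19/4}n^{1-d})=o(1/n)$. Hence, with probability $(1-o(1))(n/m)^D$, each $y^{(j)}$ has $x_{I_j}$ as its only vanishing factor, and $O$ is an isolated common zero in $Q$. There are at most $L^D$ such zeros. By Lemma~\ref{lem:git}, there are at most $(1+o(1))\cN$ vertices.

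For the lower bound, sample $(p,S)$ with $W$ as in Proposition~\ref{prop:G}. Put $\Lambda=n\log n$ and $\delta=\epsilon\Lambda$, so that $\rho=n^{9/4-d/2}\log^2n$. Then $\Lambda\rho\log n=o(1)$, because $d\ge7$. The following conditions hold with probability tending to one.
\begin{enumerate}
\item The hypotheses of Lemma~\ref{lem:newton} hold, even for $J_S|_W$. The family $S$ has no dense subfamily, and $\sigma_{I,i}\ge1/n$ for $I\in S$. This follows from Lemma~\ref{lem:sample}.
\item At most $n^{19/4}$ sets $K$ have $|x_K|\le C\rho$. Their expected number is $O(m\rho^2)$.
\item No matrix $(v_i)_{i\in K}$ with $|K|=d$ is within $C\rho$ of rank $d-2$. That locus has complex codimension $4$, so the expected number of such $K$ is $O(m\rho^8)=o(1)$.
\item For all traceless $\xi$, the tangent vector $\xi p$ satisfies $|\xi p|^2=(1+o(1))\frac n{d+1}|\xi|^2$. This is the law of large numbers.
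\end{enumerate}
Let $\mathcal E$ be this event, after discarding those $p$ for which its conditional probability is below $\frac12$. On $\mathcal E$, Lemma~\ref{lem:newton} gives a connected $g$-dimensional manifold of zeros near $p$. By condition 2 it lies in a single orbit $O$, and $(S,O)$ is a vertex.

Restrict the measure $\epsilon^{-2D}|\det J_S|_W|^2\,d\!\vol(p)$ on pairs $(p,S)$ to $\mathcal E\cap\{|\mu|\le1\}$, and push it forward to a measure $\nu$ on vertices. By \eqref{eq:CB} and Proposition~\ref{prop:G}, its total mass is at least
\[
(1-o(1))\,a^D(d-1)!^{-n}\omega_g=(1-o(1))\,\cN V,\qquad\text{where }V=\omega_gn^{g/2}/c_d .
\]

We claim that each vertex has mass at most $(1+o(1))V$. By Lemma~\ref{lem:newton}, it suffices to bound the volume of the part of $O$ where $|\mu|\le1+C\rho$. Let $q\in O$ be a zero near some $p$ as above, so that condition 4 also holds at $q$. Every point of $O$ is a unitary translate of $e^\xi q$ with $\xi$ traceless Hermitian. For $|\xi|=o(1)$, condition 4 shows that $\xi\mapsto\mu(e^\xi q)$ has differential $2\sqrt{nd/(d+1)}\,(\Id+o(1))$. Since $\langle\xi,\mu(e^{t\xi}q)\rangle$ increases with $t$, the bound $|\mu|\le2$ forces $|\xi|=O(n^{-1/2})$. The volume in question is therefore asymptotic to
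\[
\pi^{-g}\Big(\frac n{d+1}\Big)^g\,|\mathrm{PU}(d)|\;\frac{(2\pi)^{g/2}\omega_g}{\big(2\sqrt{nd/(d+1)}\big)^g}=V .
\]
This proves the claim, and with it the lower bound. Comparing with the upper bound, we see that the normalization of $\nu$ is within $o(1)$ of the uniform distribution in total variation. So it suffices to prove the other two assertions for $\nu$.

By condition 3, the matroid $F(O)$ has no loops. Since $\rho=o(1/n)$, condition 1 and \eqref{eq:large} give $|C_K|>c_0n$. For the angles, note that $\nabla x_I(\xi p)=-x_I\sum_{i\in I}\langle\xi v_i,v_i\rangle$. So $J_S$ has norm $O(\epsilon)=o(1/\Lambda)$ on $W^\perp$. Thus the passages from $J_S(p)|_W$ to $J_S(p)$, then to $J_S(q)$, and then to the point with $\mu=0$ only rescale rows and change the metric by a factor $1+o(1)$. They change $\theta_r$ by $o(1)$. Now \eqref{eq:angle} follows from Lemma~\ref{lem:sample}(b).
\end{proof}

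Many vertices could still share one orbit, and they would then yield too few critical points. The next lemma excludes this. Its use of angles is borrowed from proofs of Sylvester--Gallai theorems by isotropic position, as in \cite{DH}.

\begin{lemma}\label{lem:excess}
For a uniformly random vertex, $|F(O)\setminus S|$ is bounded in probability.
\end{lemma}

\begin{proof}
Order $S$ at random. Let $e_r$ be the number of $K\in F(O)\setminus S$ whose circuit avoids $I_1,\dots,I_r$. We must bound $e_0$.

Fix $r$. Condition on $O$, on all $I_j$ other than $I=I_{r+1}$ and $I'=I_{r+2}$, and on the span of $S_r$. Consider the elements of $F(O)$ that lie in the span of $S_r$ but not in that of $S_{r+2}$. In the quotient they lie on distinct lines of a Hermitian plane. Let $t\le e_r+2$ be their number, and let $\pi_i$ be the fraction on line $i$. All ordered bases of $F(O)$ are equally likely. So $(I,I')$ falls on lines $(i,j)$, $i\ne j$, with probability $\pi_i\pi_j/z$, where $z=1-\sum\pi_i^2$. The elements on neither of these two lines are the $K$ counted by $e_r$ with $I,I'\in C_K$. Let $u$ be their number.

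Among any three lines in $\CC^2$, two make an angle of at most $\pi/3$. Summing over distinct $i,j,l$, we get
\[
\EE[u/t]=z^{-1}\sum\pi_i\pi_j\pi_l\le3\Pr(\theta_r\le\pi/3).
\]
On the other hand, fix only the vertex and $I_1,\dots,I_r$. If all fundamental circuits are larger than $c_0n$, then $\EE u\ge ce_r$, so $\EE[u/t]\ge c/3$ whenever $e_r\ge1$. With \eqref{eq:angle}, this gives
\begin{equation}\label{eq:SG}
\limsup_n\Pr(e_r\ge1)\le C/(r+1).
\end{equation}

Return to the first conditioning. For $A\ge2$, call line $i$ \emph{light} if $\pi_i\le1/A$, and let $\kappa$ be the sum of the $\pi_i$ over light lines. Since $z\ge\kappa/2$, both $I$ and $I'$ lie on light lines with conditional probability at most $2\kappa$. Let $\beta$ be the unconditional probability of this event. For $s\ge1$, cut $\PP^1$ into $O(s)$ cells within which all angles satisfy $\cot^2\ge s$. By Cauchy--Schwarz, pairs of distinct light lines in a common cell have total weight $\sum\pi_i\pi_j\ge c\kappa^2/s-1/A$. Therefore $\Pr(\cot^2\theta_r\ge s)\ge c\beta^2/s-1/A$. Integrating over $1\le s\le A$ and using \eqref{eq:angle}, we find $\limsup_n\beta^2\le C/\log A$.

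Given $B$, put $B'=B+A(B+1)$. Suppose that $e_r>B'$, and that each of $I,I'$ is missing from at most $B$ of these $e_r$ circuits. Then $t\ge A(B+1)$, while the lines of $I$ and $I'$ carry at most $B+1$ elements each. So both are light. Given the vertex and $I_1,\dots,I_r$, the pair $(I,I')$ is a uniform pair of distinct members of $S_r$. By Cauchy--Schwarz,
\[
\Pr(e_r>B',\ e_{r+1}\le B)^2\le\beta+O(1/n).
\]

Now let $\eta>0$. By \eqref{eq:SG}, choose $r$ with $\limsup\Pr(e_r>0)\le\eta$, and set $B_r=0$. Taking $A$ large at each step, choose $B_{r-1},\dots,B_0$ with $\limsup\Pr(e_j>B_j,\ e_{j+1}\le B_{j+1})\le\eta/r$. Then $\limsup\Pr(e_0>B_0)\le2\eta$.
\end{proof}

To produce critical points we let most of the data tend to zero. This is a variant of the soft limits in \cite{ABFKST,CEGM,CUZ}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge7$]
By Theorem~\ref{thm:orbit} and Proposition~\ref{prop:upper}, it suffices to show that $\ML(X)\ge(1-o(1))\cN$. The orbits on which all $x_I$ with $|I\cap[d]|\ge d-1$ are nonzero form a torus $(\CC^*)^D\supset X$, with coordinates $z_k$. There are $O(n)$ such sets $I$. By symmetry under permutations of $[n]$, all but a fraction $O(n^{23/4}/m)=o(1)$ of the vertices lie in this torus.

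Consider $\sum\gamma_k\log z_k+\tau\sum u_I\log x_I$ with $\gamma,u$ generic. Let $q$ be the orbit of a vertex in the torus, with loopless matroid $F(q)$. Substitute $z=q+\tau w$, discard a constant and divide by $\tau$. As $\tau\to0$ the function tends to
\[
l(w)+\sum_{I\in F(q)}u_I\log dx_I(w),
\]
where $l$ is a generic linear form. The critical points of this limit are those of the sum on the affine hyperplane $l=-\sum_{F(q)}u_I$. By \cite{OT} they are nondegenerate, and their number is the absolute Euler characteristic of this generic section of the arrangement complement. This equals the number of bases of $F(q)$ that contain no broken circuit, for any ordering of $F(q)$. These critical points persist for small $\tau$, and different $q$ give different points.

A basis $S$ contains a broken circuit exactly when some $K\notin S$ is the least element of $C_K$. For a random ordering this has probability at most $\sum_K1/|C_K|$. By Proposition~\ref{prop:vert} and Lemma~\ref{lem:excess}, that sum is $o(1)$ for $(1-o(1))\cN$ vertices. Summing over them gives the required bound.
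\end{proof}

For $d\le6$ our estimates do not allow Newton's method to reach a vertex, so we stop at a subvariety of small dimension. Call an irreducible $Z\subset\mathcal P$ a \emph{simple flat} if exactly $\operatorname{codim}Z$ Pl\"ucker coordinates vanish on it, and their differentials are independent at its generic point.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $3\le d\le6$]
Write $r=r_*$. Replacing $n$ by $n+d+1$ changes $\log\cN$ by $O(\log n)$. By Theorem~\ref{thm:orbit} and Proposition~\ref{prop:upper}, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\ML(X(d,n+d+1))\ge a^N(d-1)!^{-n}e^{-O(r\log^2n)} .
\end{equation}
By Proposition~\ref{prop:G}, we have $\|G-\Id\|_*^2\le Cr$ with probability at least $\frac12$. On that event, let $W$ be the sum of the eigenspaces of $G$ with eigenvalues in $[\frac12,2]$. It has codimension $O(r)$, and $\log\det G|_W\ge\tr(G-\Id)-3\|G-\Id\|_F^2\ge-Cr$. Sample $S$, and put $\Lambda=Cn/r$ and $\delta=C\epsilon n/\sqrt r$. Then $\Lambda\rho\log n=O(\log^{-2}n)$ and $n\rho^2=O(r)$. With probability at least $\frac14$, the quantities in Lemma~\ref{lem:sample}(a),(c), for $t=C\rho$, are within constant factors of the stated bounds, and no index lies in more than $\log n$ members. For each such pair $(p,S)$ we delete members of $S_r$ in three steps. Deleting rows increases neither $\|J^+\|$ nor $\|J^+x\|$.

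First we arrange $\|J^+\|\le\Lambda$, by ridge leverage sampling \cite{CMM}. Let $w_I$ be the columns of $J_{S_r}^+$, and put $\Sigma=\sum w_Iw_I^*$ and $\lambda=\tr\Sigma/r\le Cn^2/r^2$. Select each $I$ independently with probability $\min(1,C|w_I|^2\log n/\lambda)$. Let $\Sigma'$ be the sum of the selected terms, each divided by its probability. By the matrix Chernoff bound \cite[Theorem 1.1]{Tr}, some outcome has $O(r\log n)$ terms and satisfies $\Sigma'+\lambda\Id\succeq\frac12(\Sigma+\lambda\Id)$. Delete the selected rows. Projecting the other $w_I$ orthogonally to the selected ones gives a right inverse of norm at most $\sqrt\lambda\le\Lambda$.

Second, delete the $O(r)$ members with some $\sigma_{I,i}<C\rho$, and one member of each dense subfamily. Lemma~\ref{lem:newton} gives a zero $q$ near $p$ of the remaining family $S''$, and \eqref{eq:large} applies there.

Third, delete $C\log n$ random members. For $K\notin S''$, the vectors $\gamma$ in \eqref{eq:large}, together with zero, form a space of dimension at most $d(d-1)$. Consider the subspace supported on the members not yet deleted. As long as it is nonzero, each deletion lowers its dimension with probability at least $c$. By a union bound over $K$, some outcome $S'$ makes all these subspaces zero. The zero set of $x_{S'}$ then maps submersively at $q$ to the factors indexed by $K$, so $x_K$ does not vanish on it identically near $q$. The same conclusion holds for $K\in S''\setminus S'$, by independence of the differentials. So the zeros of $x_{S'}$ near $p$ lie on a simple flat of dimension $O(r\log n)$.

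We have $|\det J_S|_W|^2\le C^{|S\setminus S'|}\det(J_{S'}J_{S'}^*)$, and each $S'$ arises from at most $m^{O(r\log n)}$ families $S$. Integrate \eqref{eq:CB} and apply Lemma~\ref{lem:newton} to each $S'$. This yields
\[
\sum_Z\vol Z\ge a^N(d-1)!^{-n}e^{-O(r\log^2n)},
\]
where $Z$ runs over the simple flats of dimension $O(r\log n)$.

Fix $d+1$ further points as the standard frame. Then $X(d,n+d+1)$ is open in $\mathcal P$, with affine coordinates $z_1,\dots,z_N$, and all $z_j$, $z_j-1$ and $x_I$ are units on it. A simple flat $Z$ is $\mathrm{PGL}_d$-invariant, so no $z_j$ is identically $0$, $1$ or $\infty$ on it. If $\dim Z=k$, then $k!\vol Z$ is its Segre degree. By B\'ezout's inequality in $(\PP^1)^N$, the projection of $Z$ to some $k$ of the coordinates has degree at least $\vol Z/\binom Nk$.

Let $\ell_0=\sum_j(\gamma_j\log z_j+\gamma'_j\log(z_j-1))$. If we keep only those $k$ coordinates, $\ell_0$ has one critical point in $\CC^k$, in general position, and its preimages are nondegenerate critical points on $Z$. So a generic $\ell_0$ has at least $\vol Z/\binom Nk$ critical points on $Z$. The pairs (smooth critical point on $Z$, coefficients) form a vector bundle, so these critical points are general points of $Z$ with nonzero Lagrange multipliers. Near each of them, substitute $x_I=\tau\xi_I$ for the coordinates vanishing on $Z$. The implicit function theorem gives a nondegenerate critical point of $\ell_0+\tau\sum_I\log x_I$ for small $\tau\ne0$. All these points are distinct, and they survive when $\ell_0$ and the other coefficients are made generic. They then avoid the remaining Pl\"ucker divisors, and \eqref{eq:goal} follows.
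\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $b_n=\ML(\Gr(d,n))/n!^{(d-1)^2}$. By Theorem~\ref{thm:main} and Stirling's formula, $b_n^{1/n}$ tends to $2e^{(d-1)^2}/(d-1)!^{\,d}$, which is transcendental. A recurrence for the ML degrees could be chosen over $\mathbb Q[n]$, and it would give one for $b_n$. Then $\sum b_nz^n$ would satisfy a linear differential equation over $\mathbb Q[z]$, so its singularities would be algebraic. But the radius of convergence is a singularity, by Pringsheim's theorem.
\end{proof}

We do not know whether $E_n\to1$ for $4\le d\le6$. The main obstacle is that \eqref{eq:pairs} needs $\epsilon^2\gg n^{2-d}$, while our Newton estimate for a vertex needs $\epsilon^2\ll n^{-4}$. For $d=3$ we expect a different constant, because a random family of $D$ triples is likely to contain two that share a pair of points.

\end{document}
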